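\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\nn}{\mathbf n}
\newcommand{\ep}{\varepsilon}
\newcommand{\pO}{\partial\Omega}
\newcommand{\rO}{\partial^*\Omega}
\DeclareMathOperator{\cof}{cof}

\title{The Cauchy integral formula on rough superdomains:\\ Plemelj formulas and Hardy spaces without loss of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known Cauchy formula for general domains in the superspace $\R^{m|2n}$ requires a smooth boundary and involves up to $n$ transversal derivatives of the data. We prove Stokes and Cauchy--Pompeiu formulas for superdomains whose body has finite perimeter and whose nilpotent part is Lipschitz. When the body is uniformly rectifiable, we prove $L^p$ bounds for the singular Cauchy integral, Plemelj formulas, a Fatou theorem, and the Cauchy formula for monogenic functions in the Hardy class $H^1$. Among Ahlfors regular domains, uniform rectifiability is necessary for the $L^2$ bound. For $m\ge3$, the Lipschitz norm in this bound cannot be replaced by any $C^\alpha$ norm with $\alpha<1$, or any $W^{1,q}$ norm with $q<\infty$.
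\end{abstract}

\section{Setting and known results}

Let $m\ge2$ and $n\ge1$. Let $\Lambda$ be the Grassmann algebra on $\theta_1,\dots,\theta_{2n}$. Let $\cA$ be the real algebra generated by $e_1,\dots,e_m,\grave e_1,\dots,\grave e_{2n}$ with
\[
e_ie_l+e_le_i=-2\delta_{il},\qquad e_i\grave e_j=-\grave e_je_i,\qquad [\grave e_{2j-1},\grave e_{2j}]=1,
\]
all other pairs of the $\grave e_j$ commuting. Elements of $\cA$ commute with Grassmann variables. We identify $x\in\R^m$ with $\sum x_ie_i$.

A \emph{superfunction} is a function of $x$ with values in a finite-dimensional subspace of $\Lambda\otimes\cA$. Regularity and integrability refer to its coefficients in a monomial basis, and $|u|$ is the sum of their absolute values. We also use a second set of odd variables $\eta$. We write $\hat u$ for $u$ with the signs of all odd variables reversed. The Berezin integral is $\int_B=\partial_{\theta_{2n}}\cdots\partial_{\theta_1}$. With $\delta(\theta)=\theta_1\cdots\theta_{2n}$, it satisfies $\int_B\delta(\theta-\eta)u(\theta)=u(\eta)$.

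Put $\kappa_{2j-1}=2\grave e_{2j}$ and $\kappa_{2j}=-2\grave e_{2j-1}$. Put $D_\theta u=\sum\kappa_j\partial_{\theta_j}u$ and $uD_\theta=\sum(\partial_{\theta_j}\hat u)\kappa_j$. The left and right super Dirac operators of \cite{DS} are
\[
Du=D_\theta u-\sum e_i\partial_iu,\qquad uD=uD_\theta-\sum(\partial_iu)e_i .
\]
A smooth $F$ with $DF=0$ is \emph{monogenic}. The Cauchy kernel \cite{DS0,DS} is
\begin{equation}\label{E}
E=D\sum_{k=0}^nW_{k+1}(x)\,(-D_\theta^2)^k\delta(\theta),\qquad DE=ED=\delta(x)\delta(\theta).
\end{equation}
Here $W_k=|x|^{2k-m}(c_k+c_k'\log|x|)$ satisfies $-\sum\partial_i^2W_1=\delta$ and $-\sum\partial_i^2W_{k+1}=W_k$, and $c_k'=0$ unless $2k-m\in\{0,2,4,\dots\}$.

\paragraph{Previous work.}
De Bie and Sommen \cite{DS} proved Stokes and Cauchy--Pompeiu formulas for $C^1$ functions on $\Omega\times\R^{0|2n}$, with $\Omega$ smooth. Their formula recovers a function only after multiplication by a nilpotent factor. Coulembier, De Bie and Sommen \cite{CDS} removed this factor, proved a Morera theorem and treated the superball.

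The most general Cauchy formula I know of is due to Guzm\'an Ad\'an and Sommen \cite{GS}; see \cite{BGS} for a Hermitian version. Their domain is $\{g<0\}$, where $g$ is a smooth even scalar superfunction with $\theta$-independent part $g_0$, the set $\{g_0<0\}$ is bounded, and $\nabla g_0\ne0$ on $\{g_0=0\}$. For smooth $F_1,F_2$, their Stokes formula is
\begin{equation}\label{GS}
\int_{\R^m}\!\int_BF_1\,\delta(g)(Dg)\,F_2\,dx=\int_{\R^m}\!\int_BH(-g)\big[(F_1D)F_2+F_1(DF_2)\big]dx ,
\end{equation}
where $H$ is the Heaviside function. They prove the corresponding Cauchy--Pompeiu formula, in which $F_1$ is a translate of $E$. Since $\delta(g)=\sum_{j\le n}(g-g_0)^j\delta^{(j)}(g_0)/j!$, the boundary integral contains up to $n$ transversal derivatives. It is therefore not defined for rough boundaries or $L^p$ data.

In smooth supergeometry, such derivatives can be removed from Stokes' theorem by choosing a retraction adapted to the boundary \cite{AHP,Gr}. We borrow this idea. For ordinary Dirac operators, the $L^p$ theory on Lipschitz and uniformly rectifiable domains is well established \cite{CMM,Da,HMT,MMT,MMM}. I know of no such theory on superhypersurfaces.

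\section{New results}

\subsection*{Superdomains}
A \emph{soul} is an $m$-tuple $a=(a_1,\dots,a_m)$ with
\[
a_i(x,\theta)=\sum_{|I|=2,4,\dots,2n}a_{i,I}(x)\theta^I,
\]
where the $a_{i,I}$ are bounded real Lipschitz functions on $\R^m$. Put $\|a\|_{\rm Lip}=\|a\|_\infty+\|\nabla a\|_\infty$. A \emph{superdomain} is a pair $(\Omega,a)$, where the \emph{body} $\Omega\subset\R^m$ is bounded and open. It represents the image of $\Omega\times\R^{0|2n}$ under $\Phi(x,\theta)=(x+a(x,\theta),\theta)$. Section~\ref{smooth} shows that every domain of \cite{GS} has this form, with $\Omega$ and $a$ smooth.

For smooth $F$, the pullback is the finite Taylor sum
\[
\Phi^*F=F(x+a,\theta)=\sum_\alpha\frac{a^\alpha}{\alpha!}\,\partial^\alpha F .
\]
It preserves the term of lowest Grassmann degree, so it is injective. For smooth $a$ it is the identity plus a nilpotent differential operator, so it is invertible. We measure the regularity of functions on a superdomain after pullback.

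Define
\[
G_{il}=\delta_{il}+\partial_la_i,\quad J=\det G,\quad M=\cof G,\quad X_i=J^{-1}\sum_lM_{il}\partial_l,\quad \Gamma_i=-e_i-D_\theta a_i .
\]
Here $J$ is invertible because $J-1$ is nilpotent. The pulled-back Dirac operators are
\[
D_av=D_\theta v+\sum\Gamma_iX_iv,\qquad uD_a=uD_\theta+\sum(X_iu)\Gamma_i .
\]
Lemma~\ref{calc} shows that $D_a\Phi^*F=\Phi^*DF$.

Suppose $\Omega$ has finite perimeter. Let $\rO$ be its reduced boundary, $\nu$ the outer normal, and $\sigma=\mathcal H^{m-1}|_{\rO}$. At $\sigma$-almost every point, $a$ has tangential derivatives. Take an orthonormal basis $\tau_1,\dots,\tau_{m-1}$ of $\nu^\perp$ with $\det(\nu,\tau_1,\dots,\tau_{m-1})=1$, and define the \emph{super normal} $\nn$ by
\[
\mu_i=\det\big(e_i,\ \tau_1+\partial_{\tau_1}a,\ \dots,\ \tau_{m-1}+\partial_{\tau_{m-1}}a\big),\qquad \nn=\sum\mu_i\Gamma_i .
\]
For smooth $a$ we have $\mu=M\nu$. Since $\nn$ is $-\nu$ plus bounded terms of positive Grassmann degree, it has a bounded inverse, given by a finite Neumann series.

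The \emph{Cauchy integral} of $f\in L^1(\sigma)$ is
\[
\cC f(y,\eta)=\int_{\rO}\int_BE\big(x+a(x,\theta)-y,\ \theta-\eta\big)\,\nn f(x,\theta)\,d\sigma(x),\qquad y\notin\pO .
\]
It is monogenic off $\pO$ by \eqref{E}, and it depends on $a$ only through $a|_{\pO}$. Its pullback is $\Phi^*\cC f=\int\!\int_BK\nn f\,d\sigma$, where
\[
K(x,\theta;y,\eta)=E\big(x+a(x,\theta)-y-a(y,\eta),\ \theta-\eta\big),\qquad x\ne y .
\]

\begin{theorem}[Stokes and Cauchy--Pompeiu]\label{T1}
Let $\Omega$ be a bounded open set of finite perimeter, $a$ any soul, and $u,v$ Lipschitz superfunctions on $\overline\Omega$. Then
\begin{equation}\label{stokes}
\int_{\rO}\int_Bu\,\nn\,v\,d\sigma=\int_\Omega\int_BJ\big[(uD_a)v+u(D_av)\big]dx .
\end{equation}
For every $y\notin\pO$, with absolutely convergent integrals,
\begin{equation}\label{CP}
\int_{\rO}\int_BK\,\nn\,v\,d\sigma-\int_\Omega\int_BK\,J\,D_av\,dx=\mathbf 1_\Omega(y)\,v(y,\eta).
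\end{equation}
\end{theorem}

\subsection*{Boundary values}
Call a bounded open set $\Omega$ an \emph{Ahlfors regular domain} if $\mathcal H^{m-1}(\pO\cap B(x,r))\simeq r^{m-1}$ for $x\in\pO$ and $0<r<\operatorname{diam}\Omega$, and if $\mathcal H^{m-1}(\pO\setminus\rO)=0$. It is a \emph{UR domain} if $\pO$ is also uniformly rectifiable. This means that a fixed fraction of each such set $\pO\cap B(x,r)$ lies in the image of an $(m-1)$-ball of radius $r$ under a map with uniformly bounded Lipschitz constant. Bounded Lipschitz domains are UR domains.

Fix $\lambda>1$ and an open ball $B_0\supset\overline\Omega$. Put $\Omega^+=\Omega$, $\Omega^-=B_0\setminus\overline\Omega$ and $d(y)=\operatorname{dist}(y,\pO)$. For $x\in\pO$ put
\[
\Upsilon^\pm(x)=\{y\in\Omega^\pm:|y-x|<\lambda d(y)\},\qquad N^\pm v(x)=\sup_{\Upsilon^\pm(x)}|v| .
\]
Let $v^\pm(x)$ be the limit of $v$ at $x$ within $\Upsilon^\pm(x)$, when it exists. For $y\in\pO$ put
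\[
S_\ep f(y,\eta)=\int_{|x-y|>\ep}\int_BK\,\nn f\,d\sigma(x).
\]
Constants $C$ may depend on $m,n,p,\lambda,\Omega,B_0$, on an upper bound for $\|a\|_{\rm Lip}$, and on the finite-dimensional space in which the data take values.

\begin{theorem}[$L^p$ bounds and Plemelj formulas]\label{T2}
Let $\Omega$ be a UR domain and $a$ any soul.
\begin{enumerate}
\item[(a)] For $1<p<\infty$,
\[
\|N^\pm(\Phi^*\cC f)\|_{L^p(\sigma)}+\Big\|\sup_{\ep>0}|S_\ep f|\Big\|_{L^p(\sigma)}\le C\|f\|_{L^p(\sigma)} .
\]
These maximal operators are also of weak type $(1,1)$.
\item[(b)] For $f\in L^1(\sigma)$, the limit $Sf=\lim_{\ep\to0}S_\ep f$ exists $\sigma$-a.e., and
\[
(\Phi^*\cC f)^\pm=\pm\tfrac12f+Sf\qquad\sigma\text{-a.e.}
\]
\end{enumerate}
\end{theorem}

The \emph{Hardy space} $H^p(\Omega,a)$ consists of the monogenic $F$ on $\Omega$ with $N^+(\Phi^*F)\in L^p(\sigma)$.

\begin{theorem}[Fatou theorem and Cauchy formula]\label{T3}
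Let $\Omega$ be a UR domain and $a$ any soul.
\begin{enumerate}
\item[(a)] Let $v$ be locally Lipschitz in $\Omega$, with $N^+v\in L^1(\sigma)$ and $D_av\in L^q(\Omega)$ for some $q>m$. Then $v^+$ exists $\sigma$-a.e., and \eqref{CP} holds with $v^+$ in the boundary integral. In particular, every $F\in H^1(\Omega,a)$ has a trace $f=(\Phi^*F)^+$, and
\[
\cC f=F\ \text{ in }\Omega,\qquad \cC f=0\ \text{ outside }\overline\Omega .
\]
\item[(b)] For $1<p<\infty$, the operator $P=\frac12I+S$ is a projection on $L^p$ superfunctions; equivalently, $S^2=\frac14I$. The trace is a bijection from $H^p(\Omega,a)$ onto the range of $P$, with inverse $\cC$. This range consists of the $f\in L^p$ with $\cC f=0$ outside $\overline\Omega$. The space $H^p(\Omega,a)$ depends on $a$ only through $a|_{\pO}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness]\label{T4}\leavevmode
\begin{enumerate}
\item[(a)] Let $\Omega$ be an Ahlfors regular domain and $a$ any soul. The $S_\ep$ are bounded on $L^2$, uniformly in $\ep$, if and only if $\Omega$ is a UR domain.
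\item[(b)] Let $m\ge3$. There are a smooth $\Omega$ and a sequence of smooth souls that tends to $0$ in every $C^\alpha$, $\alpha<1$, and every $W^{1,q}$, $q<\infty$, along which the $L^p$ norm of $S$ tends to infinity for every $1<p<\infty$.
\end{enumerate}
\end{theorem}

For $a=0$, $D_a$ is a zero-order perturbation of the classical Dirac operator, and Theorems~\ref{T2} and~\ref{T3} are close to the theory in \cite{HMT,MMT}. The main content lies in the case $a\ne0$. The leading coefficients of $D_a$ are then only bounded and measurable, and $\cC$ can be hypersingular.

For example, take $a=e_m\sum_j\theta_{2j-1}\theta_{2j}$. The coefficient of $\delta(\theta)\delta(\eta)$ in the kernel of $\cC$ is then $\partial_m^n$ of the classical Cauchy kernel. A $\theta$-independent monogenic $F$ lies in $H^p(\Omega,a)$ exactly when $N^+(\partial_m^jF)\in L^p$ for all $j\le n$, so the Hardy space does depend on the soul. Nevertheless no derivatives are lost in Theorem~\ref{T2}. The reason is Lemma~\ref{kernel}: when \emph{both} arguments of the kernel are pulled back, all hypersingular terms cancel.

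\subsection*{Published results used in the proofs}
\begin{enumerate}
\item[(F1)] \emph{Sets of finite perimeter} \cite[Chapters 2--3]{AFP}. The Gauss--Green formula holds on $\Omega$ for Lipschitz vector fields. Up to a null set, $\rO$ is a countable disjoint union of Borel subsets of $C^1$ graphs, on which $\nu$ is normal to the graph. At each $y\in\rO$, the sets $(\Omega-y)/\ep$ converge in $L^1_{\rm loc}$ to $\Pi=\{z:z\cdot\nu(y)<0\}$, and the correspondingly rescaled measures $\sigma$ converge weakly to $\mathcal H^{m-1}|_{\partial\Pi}$. For a Lipschitz function on $\R^m$ and $\sigma$-a.e.\ $y$, the restriction to $y+\partial\Pi$ is differentiable at $y$.
\item[(F2)] \emph{Weak continuity of minors} \cite{Dac}. If maps between Euclidean spaces converge locally uniformly and have uniformly bounded Lipschitz constants, the minors of their derivatives converge weak-$*$ in $L^\infty$. By multilinearity, the same holds for maps with even Grassmann-valued components.
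\item[(F3)] \emph{David's theorem} \cite{Da,DaS}. Let $Z\subset\R^N$ be uniformly rectifiable of dimension $m-1$. Let $k$ be smooth on $\R^N\setminus\{0\}$, odd, and homogeneous of degree $1-m$. Then the maximal truncated singular integral with kernel $k(x-y)$ is bounded on $L^p(\mathcal H^{m-1}|_Z)$ for $1<p<\infty$. By Calder\'on--Zygmund theory it is also of weak type $(1,1)$.
\item[(F4)] \emph{The converse} (\cite{MMV} for $m=2$, \cite{NTV} in general). An $(m-1)$-dimensional Ahlfors regular set in $\R^m$ is uniformly rectifiable if the truncated operators with kernel $(x-y)/|x-y|^m$ are uniformly bounded on its $L^2$ space.
\end{enumerate}

\section{The Stokes formula}

For a real Lipschitz function $\varphi(x)$, the definitions give
\begin{equation}\label{leib}
D_a(\varphi v)=\varphi D_av+(D_a\varphi)v,\qquad JD_a\varphi=\sum_{i,l}\Gamma_iM_{il}\partial_l\varphi .
\end{equation}
Note that $\Gamma_i$ is Lipschitz, since it contains no $x$-derivative of $a$.

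\begin{lemma}\label{calc}
The following hold, also for superfunctions that depend on $\eta$.
\begin{enumerate}
\item[(a)] For smooth $F$, we have $D_a\Phi^*F=\Phi^*(DF)$ and $(\Phi^*F)D_a=\Phi^*(FD)$ a.e.
\item[(b)] For Lipschitz $u,v$, we have $\int_BJ[(uD_a)v+u(D_av)]=\int_B\sum_{i,l}M_{il}\partial_l(u\Gamma_iv)$ a.e.
\item[(c)] For smooth $a$ and $w\in C_c^\infty$, we have $\int_{\R^m}J\,\Phi^*w\,dx=\int_{\R^m}w\,dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Differentiating the Taylor sum gives $\partial_l\Phi^*F=\sum_iG_{il}\Phi^*\partial_iF$, hence $X_i\Phi^*F=\Phi^*\partial_iF$. It also gives
\[
D_\theta\Phi^*F=\Phi^*D_\theta F+\sum_i(D_\theta a_i)\Phi^*\partial_iF,\qquad
(\Phi^*F)D_\theta=\Phi^*(FD_\theta)+\sum_i(\Phi^*\partial_iF)D_\theta a_i .
\]
The second identity uses $b\hat w=wb$ for odd scalar $b$. Substitute these into the definitions of the two operators $D_a$.

(b) Jacobi's formula gives $D_\theta J=\sum M_{il}D_\theta G_{il}=-\sum M_{il}\partial_l\Gamma_i$. Hence
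\begin{align*}
J[(uD_a)v+u(D_av)]
&=\sum M_{il}\partial_l(u\Gamma_iv)+u(D_\theta J)v+J(uD_\theta)v+Ju(D_\theta v)\\
&=\sum M_{il}\partial_l(u\Gamma_iv)+\sum_j\partial_{\theta_j}(\hat uJ\kappa_jv).
\end{align*}
The Berezin integral annihilates the last sum.

(c) Let $J_t,M^t,\Phi_t$ belong to the soul $ta$. Jacobi's formula and the Piola identity $\sum_l\partial_lM^t_{il}=0$ give
\[
\frac d{dt}(J_t\Phi_t^*w)=\sum M^t_{il}\,\partial_l(a_i\Phi_t^*w)=\sum\partial_l(M^t_{il}a_i\Phi_t^*w).
\]
Integrate over $x\in\R^m$ and $t\in[0,1]$.
\end{proof}

\begin{proof}[Proof of \eqref{stokes}]
Extend $u$ and $v$ to compactly supported Lipschitz superfunctions on $\R^m$. By Lemma~\ref{calc}(b), it suffices to prove, for Lipschitz $w$, that
\begin{equation}\label{GG}
\int_\Omega\sum_lM_{il}\partial_lw\,dx=\int_{\rO}\mu_iw\,d\sigma .
\end{equation}
For smooth $a$ this follows from the Piola identity and Gauss--Green.

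For general $a$, apply \eqref{GG} to its mollifications. The left sides converge by dominated convergence. For the right sides, use the decomposition of $\rO$ in (F1). On a graph parametrized by $\gamma$, the measure $\mu_i\,d\sigma$ is Lebesgue measure times an $(m-1)\times(m-1)$ minor of $\nabla(\gamma+a\circ\gamma)$, times a sign independent of $a$. By (F2), the integrals over each Borel piece converge. The $\mu_i$ are uniformly bounded and $\sigma$ is finite, so we may sum over the pieces.
\end{proof}

\section{The kernel and the Cauchy--Pompeiu formula}

Write $E(z,\xi)=\sum_IE_I(z)\xi^I$, and put $d_I=1-m+2n-|I|$. By \eqref{E}, $E_I$ is the sum of a function homogeneous of degree $d_I$ and of $\log|z|$ times a homogeneous polynomial of degree $d_I$. The polynomial is zero if $d_I<0$. Therefore
\begin{equation}\label{EI}
\begin{gathered}
|\partial^\gamma E_I(z)|\le C_\gamma|z|^{d_I-|\gamma|}\big(1+\big|\log|z|\big|\big),\\
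\partial^\gamma E_I\text{ is homogeneous of degree }d_I-|\gamma|\text{ whenever }|\gamma|>d_I .
\end{gathered}
\end{equation}
Since the $W_k$ are radial, $E_I(-z)=(-1)^{|I|+1}E_I(z)$. The coefficient with $|I|=2n$ is the classical kernel $E_{\rm top}(z)=z/(\omega|z|^m)$, where $\omega$ is the area of the unit sphere.

Put $\xi=\theta-\eta$ and $\ell(y)=\sum_j\xi_j(\partial_{\theta_j}a)(y,\eta)$. Define $Q_y(z,h)$, a polynomial in $m$ commuting variables $h$, by
\begin{equation}\label{Q}
\delta(\xi)\,Q_y(z,h)=\sum_{|I|+|\beta|=2n}\ \sum_{|\alpha|\le n}\frac{\partial^{\alpha+\beta}E_I(z)}{\alpha!\,\beta!}\,h^\alpha\,\ell(y)^\beta\xi^I .
\end{equation}
Each term on the right has degree $2n$ in $\xi$, so this defines $Q_y$ with coefficients in $\Lambda[\eta]\otimes\cA$. It depends on $a$ only through $a(y,\cdot)$.

\begin{lemma}\label{kernel}
The function $Q_y(z,h)$ is a finite sum of terms $c(y)k(z)h^\alpha$. Here $c$ is bounded with values in $\Lambda[\eta]\otimes\cA$, and $k$ is real, smooth off $0$, homogeneous of degree $1-m-|\alpha|$, and satisfies $k(-z)=(-1)^{|\alpha|+1}k(z)$. For $x\ne y$ in a fixed ball,
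\begin{equation}\label{dec}
K=\delta(\theta-\eta)\,Q_y\big(x-y,\ a(x,\eta)-a(y,\eta)\big)+R,\qquad |R|\le C|x-y|^{3/2-m}.
\end{equation}
In particular, $|K|\le C|x-y|^{1-m}$.
\end{lemma}

\begin{proof}
If $|I|+|\beta|=2n$, then $d_I-|\alpha|-|\beta|=1-m-|\alpha|<0$. By \eqref{EI}, $\partial^{\alpha+\beta}E_I$ is homogeneous of this degree. Its parity is $(-1)^{|I|+1+|\alpha|+|\beta|}=(-1)^{|\alpha|+1}$. This proves the first assertion.

Put $z=x-y$, and split $a(x,\theta)-a(y,\eta)=h+b$, where
\[
h=a(x,\eta)-a(y,\eta),\qquad b=a(x,\eta+\xi)-a(x,\eta).
\]
Then $|h|\le C|z|$, and $h^\alpha=0$ for $|\alpha|>n$. Also, $b$ is bounded and equals $\ell(x)$ plus terms of degree at least two in $\xi$. Taylor's formula gives
\begin{equation}\label{taylor}
K=\sum_{I,\alpha,\beta}\frac{\partial^{\alpha+\beta}E_I(z)}{\alpha!\,\beta!}\,h^\alpha b^\beta\xi^I .
\end{equation}
There are three kinds of terms.
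\begin{itemize}
\item If $|I|+|\beta|>2n$, the term vanishes, because there are only $2n$ variables $\xi_j$.
\item If $|I|+|\beta|<2n$, then $d_I-|\beta|\ge2-m$. The term is $O(|z|^{2-m}(1+|\log|z||))$.
\item If $|I|+|\beta|=2n$, then $b^\beta\xi^I=\ell(x)^\beta\xi^I$. Replacing $\ell(x)$ by $\ell(y)$ changes the term by $O(|z|^{2-m})$ and produces the corresponding term of \eqref{Q}.
\end{itemize}
This proves \eqref{dec}.
\end{proof}

\begin{lemma}\label{fund}
If $v$ is Lipschitz with compact support, then for every $y\in\R^m$,
\[
v(y,\eta)=-\int_{\R^m}\int_BK\,J\,D_av\,dx .
\]
\end{lemma}

\begin{proof}
First let $a$ and $v$ be smooth, so that $v=\Phi^*F$ with $F\in C_c^\infty$. Take a smooth $\chi$ that vanishes near $0$ and equals $1$ outside the unit ball. Put $E^\ep(z,\xi)=\chi(z/\ep)E(z,\xi)$, and form $K^\ep$ from $E^\ep$ as $K$ was formed from $E$.

The inequality in \eqref{EI} holds for $E^\ep$, uniformly in $\ep$. So the expansion \eqref{taylor} gives the locally integrable bound
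\[
|K^\ep|\le C|x-y|^{1-m}\big(1+\big|\log|x-y|\big|\big).
\]
Moreover, $K^\ep=K$ for $|x-y|>\ep$.

Since $E^\ep\to E$ in $L^1_{\rm loc}$ and $ED=\delta(x)\delta(\theta)$, the functions
\[
F_\ep(y,\eta)=-\int_{\R^m}\int_BE^\ep(x-y,\theta-\eta)\,DF(x,\theta)\,dx
\]
converge to $F$ locally uniformly with all derivatives. Hence $\Phi^*F_\ep\to v$. On the other hand, parts (c) and (a) of Lemma~\ref{calc} give
\[
\Phi^*F_\ep(y,\eta)=-\int_{\R^m}\!\int_BE^\ep\big(x-y-a(y,\eta),\theta-\eta\big)DF\,dx=-\int_{\R^m}\!\int_BK^\ep JD_av\,dx .
\]
Dominated convergence proves the smooth case.

In general, mollify $a$ and $v$. The kernels converge pointwise for $x\neq y$, with the uniform bound of Lemma~\ref{kernel}. The functions $JD_av$ converge boundedly a.e., with supports in a fixed ball. Dominated convergence applies again.
\end{proof}

\begin{proof}[Proof of \eqref{CP}]
As a function of $(x,\theta)$, $K$ is the pullback of $E(x-y-a(y,\eta),\theta-\eta)$. So for $x\ne y$ it is locally Lipschitz, and $KD_a=0$ by Lemma~\ref{calc}(a). Suppose $v$ vanishes near $y$. Applying \eqref{stokes} with $u$ equal to $K$, cut off in a smaller neighbourhood of $y$, gives
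\begin{equation}\label{away}
\int_{\rO}\int_BK\nn v\,d\sigma=\int_\Omega\int_BKJD_av\,dx .
\end{equation}
This holds for every $y\in\R^m$, including $y\in\pO$.

Now let $y\notin\pO$ and let $v$ be arbitrary. Choose a cutoff $\zeta$ equal to $1$ near $y$ and supported in a ball that misses $\pO$. Formula \eqref{CP} holds for $(1-\zeta)v$ by \eqref{away}. It holds for $\zeta v$ by Lemma~\ref{fund} if $y\in\Omega$, and trivially otherwise. This completes the proof of Theorem~\ref{T1}.
\end{proof}

Put $Tw(y,\eta)=\int_\Omega\int_BKJw\,dx$. We will use the following fact:
\begin{equation}\label{cont}
Tw\text{ is continuous on }\R^m\text{ if }w\in L^q(\Omega)\text{ for some }q>m .
\end{equation}
Indeed, $K$ is continuous off the diagonal. By Lemma~\ref{kernel} and H\"older's inequality, the region $|x-y|<r$ contributes at most $C_qr^{1-m/q}\|w\|_q$, locally uniformly in $y$.

\section{Proof of Theorem~\ref{T2}}

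\subsection*{The maximal estimates}
Let $\cM$ be the Hardy--Littlewood maximal operator of $\sigma$. It is bounded on $L^p$ for $p>1$ and is of weak type $(1,1)$. Since $\nn$ is bounded, it suffices to estimate each term of \eqref{dec} acting on a real coefficient $g$ of $\nn f$.

Let $x_0\in\pO$, and let $y\in\Upsilon^\pm(x_0)$ or $y=x_0$. Then $|x-x_0|\le(1+\lambda)|x-y|$ for all $x\in\pO$. Summing over dyadic annuli gives
\begin{equation}\label{rem}
\int|R|\,|g|\,d\sigma\le C\int|x-x_0|^{3/2-m}|g|\,d\sigma\le C\cM g(x_0).
\end{equation}

Expand the principal term of \eqref{dec} in Grassmann monomials. Apart from bounded factors that depend only on $y$, this produces finitely many real kernels
\[
t(x,y)=k(x-y)\prod_{j=1}^r\big(A_j(x)-A_j(y)\big),\qquad 0\le r\le n .
\]
The $A_j$ are coefficients of $a$, and $k$ has degree $1-m-r$ and parity $(-1)^{r+1}$. These are Calder\'on commutators, and we use the standard device of lifting them to a graph.

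Let $L_0$ be the Lipschitz constant of $A=(A_1,\dots,A_r)$. Take $\psi\in C_c^\infty(\R)$ with $\psi=1$ on $[0,L_0^2]$, and put
\[
\tilde k(z,s)=k(z)\,s_1\cdots s_r\,\psi(|s|^2/|z|^2),
\]
extended by zero where $z=0$ and $s\ne0$. This function is smooth on $\R^{m+r}\setminus\{0\}$, odd, and homogeneous of degree $1-m$. It satisfies $t(x,y)=\tilde k(x-y,A(x)-A(y))$.

The set $Z=\{(x,A(x)):x\in\pO\}$ is a bi-Lipschitz image of $\pO$. It is therefore uniformly rectifiable, and the image of $\sigma$ is comparable to $\mathcal H^{m-1}|_Z$. Truncations defined by the distances in $Z$ and in $\pO$ differ by at most $C\cM g$. So, by (F3), the operator
\[
t_*g(x_0)=\sup_{\ep>0}\Big|\int_{|x-x_0|>\ep}t(x,x_0)g(x)\,d\sigma(x)\Big|
\]
is bounded on $L^p$ for $1<p<\infty$ and is of weak type $(1,1)$.

Finally, let $y\in\Upsilon^\pm(x_0)$ and $\rho=|y-x_0|$. If $x\in\pO$ and $|x-x_0|\le2\rho$, then $|t(x,y)|\le Cd(y)^{1-m}\le C\rho^{1-m}$. If $|x-x_0|>2\rho$, then $|t(x,y)-t(x,x_0)|\le C\rho|x-x_0|^{-m}$. Hence
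\[
\Big|\int t(x,y)g(x)\,d\sigma(x)\Big|\le t_*g(x_0)+C\cM g(x_0).
\]
Together with \eqref{rem}, this proves part (a).

\subsection*{The constant $1/2$}
A Lipschitz soul may fail to be differentiable at every point of $\pO$, so its blow-ups there need not be linear. The next lemma shows that linearity along the tangent plane is enough.

Fix $y\in\R^m$ and $s\in(0,1)$. Take a smooth radial $\varphi$ with $0\le\varphi\le1$, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge1+s$. Put $\varphi_\ep(x)=\varphi((x-y)/\ep)$. A \emph{profile} is an $m$-tuple $h(z,\eta)$ of even nilpotent elements of $\Lambda[\eta]$, Lipschitz in $z\in\R^m$, with $h(0,\eta)=0$. For a measurable set $U$ define
\[
L(U,h)=\int_UQ_y(z,h(z))\sum_{i,l}\Gamma_i(y,\eta)\,\cof(I+\nabla h(z))_{il}\,\partial_l\varphi(z)\,dz .
\]
For Lipschitz $f$, and with $h_\ep(z)=\ep^{-1}\big(a(y+\ep z,\eta)-a(y,\eta)\big)$, we have
\begin{equation}\label{blow}
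\int_U\int_BK\,(JD_a\varphi_\ep)f\,dx=L\big((U-y)/\ep,\ h_\ep\big)\,f(y,\eta)+O(\ep^{1/2}).
\end{equation}
To see this, insert \eqref{leib} and \eqref{dec}. The integrand is supported in $\ep\le|x-y|\le2\ep$, so $R$ contributes $O(\ep^{3/2-m}\ep^{-1}\ep^m)$. In the principal term, the Berezin integral sets $\theta=\eta$. Freezing $\Gamma_i$ and $f$ at $y$ costs $O(\ep)$. Now substitute $x=y+\ep z$ and use $Q_y(\ep z,\ep h)=\ep^{1-m}Q_y(z,h)$. The error in \eqref{blow} is uniform over souls with bounded $\|a\|_{\rm Lip}$.

\begin{lemma}\label{half}
Every profile $h$ satisfies $L(\R^m,h)=-1$. If $\Pi$ is a half-space with $0\in\partial\Pi$, and $h$ is linear on $\partial\Pi$, then $L(\Pi,h)=-\frac12$.
\end{lemma}

\begin{proof}
For the first claim we may assume $h$ is bounded, since only its values on $|z|\le2$ matter. The souls
\[
a^\ep(x,\theta)=a(y,\theta)+\ep\,h\big((x-y)/\ep,\theta\big),\qquad 0<\ep<1,
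\]
have uniformly bounded norms. They equal $a$ at $y$, so they have the same $Q_y$ and $\Gamma_i(y,\eta)$. Apply \eqref{blow} to $a^\ep$, with $U=\R^m$ and $f=1$. By Lemma~\ref{fund}, the left side is $-\varphi_\ep(y)=-1$. The right side is $L(\R^m,h)+O(\ep^{1/2})$. Let $\ep\to0$.

For the second claim, put $\tilde h(z)=h(z)$ on $\overline\Pi$ and $\tilde h(z)=-h(-z)$ on $-\overline\Pi$. The two definitions agree on $\partial\Pi$, so $\tilde h$ is a profile, and $\tilde h(-z)=-\tilde h(z)$. By Lemma~\ref{kernel}, $Q_y(-z,-h)=-Q_y(z,h)$. Under $z\mapsto-z$, $\nabla\tilde h$ is unchanged and $\nabla\varphi$ changes sign. So the integrand of $L(\R^m,\tilde h)$ is invariant, and $L(\Pi,h)=\frac12L(\R^m,\tilde h)=-\frac12$.
\end{proof}

\subsection*{The Plemelj formulas}
We first check that every $y\in\rO$ can be approached within both regions $\Upsilon^\pm(y)$. Fix $c\in(1/\lambda,1)$. For small $t>0$, the balls $B(y\mp t\nu(y),ct)$ miss $\pO$. Otherwise, lower Ahlfors regularity would give the blow-up of $\sigma$ positive mass off the tangent plane, contradicting (F1). The $L^1_{\rm loc}$ convergence in (F1) then places these balls in $\Omega^\pm$. Thus $y\mp t\nu(y)\in\Upsilon^\pm(y)$.

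By the weak-type bounds in part (a) and density in $L^1(\sigma)$, it suffices to prove part (b) when $f$ is Lipschitz on $\R^m$. For such $f$, \eqref{CP} and \eqref{cont} give
\begin{equation}\label{lim}
(\Phi^*\cC f)^+=f+TD_af,\qquad(\Phi^*\cC f)^-=TD_af\qquad\text{on }\rO .
\end{equation}

Fix $y\in\rO$ at which $a$ is tangentially differentiable, and let $\Pi$ be the half-space in (F1). Apply \eqref{away} to $(1-\varphi_\ep)f$:
\begin{equation}\label{trunc}
\int_{\pO}\!\int_BK\nn(1-\varphi_\ep)f\,d\sigma=\int_\Omega\!\int_BK(1-\varphi_\ep)JD_af\,dx-\int_\Omega\!\int_BK(JD_a\varphi_\ep)f\,dx .
\end{equation}
The first integral on the right tends to $TD_af(y,\eta)$.

For the second, take any sequence $\ep\to0$. By Arzel\`a--Ascoli, a subsequence of $h_\ep$ converges locally uniformly to a profile $h$. By the choice of $y$, this $h$ is linear on $\partial\Pi$. Along the subsequence, the cofactors in $L((\Omega-y)/\ep,h_\ep)$ converge weak-$*$ by (F2). The product of the other factors, including the indicator of $(\Omega-y)/\ep$, converges in $L^1$ by (F1). The limit is therefore $L(\Pi,h)$, which is $-\frac12$ by Lemma~\ref{half}. This value does not depend on the sequence. By \eqref{blow}, the left side of \eqref{trunc} tends to $(TD_af+\frac12f)(y,\eta)$.

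That left side differs from $S_\ep f(y,\eta)$ by at most
\[
C\|f\|_\infty\,\ep^{1-m}\sigma\big(\{\ep\le|x-y|\le(1+s)\ep\}\big),
\]
with $C$ independent of $s$. By (F1), the upper limit of this as $\ep\to0$ is $O(s)$. Since $s$ is arbitrary, $Sf(y,\eta)$ exists and equals $(TD_af+\frac12f)(y,\eta)$. Comparison with \eqref{lim} proves part (b). \qed

\section{Proof of Theorem~\ref{T3}}

The proof uses a cutoff and weak compactness, as in the Fatou theorems of \cite{MMM}. The exterior Plemelj formula then identifies the weak limit, so we need no boundary trace of $\nabla a$.

(a) Put $\chi_\ep=\mathbf 1_\Omega\min\{1,(d/\ep-1)_+\}$. Then $\chi_\ep v$ is Lipschitz with compact support in $\Omega$. Lemma~\ref{fund} and \eqref{leib} give
\begin{equation}\label{cut}
\chi_\ep(y)v(y,\eta)+T(\chi_\ep D_av)(y,\eta)=\int_\Omega\int_BKw_\ep\,dx,\qquad w_\ep=-(JD_a\chi_\ep)v .
\end{equation}
The function $w_\ep$ is supported in the layer $U_\ep=\{x\in\Omega:\ep\le d(x)\le2\ep\}$, and $|w_\ep|\le C|v|/\ep$.

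Let $x\in U_\ep$. The set of $x_0\in\pO$ with $x\in\Upsilon^+(x_0)$ contains a surface ball of radius $(\lambda-1)\ep$, centred at a boundary point nearest to $x$. So this set has measure at least $c\ep^{m-1}$. It is also contained in $B(x,2\lambda\ep)$. For continuous $\psi\ge0$, Fubini's theorem therefore gives
\begin{align*}
\int\psi|w_\ep|\,dx&\le C\ep^{-m}\int_{\pO}\int_{U_\ep\cap\Upsilon^+(x_0)}\psi|v|\,dx\,d\sigma(x_0)\\
&\le C\int_{\pO}\Big(\sup_{B(x_0,2\lambda\ep)}\psi\Big)N^+v(x_0)\,d\sigma(x_0).
\end{align*}
Thus the measures $w_\ep\,dx$ are bounded, and a subsequence converges weak-$*$. By the same inequality, the variation of the limit is at most $C\,N^+v\,d\sigma$. Since $\nn^{-1}$ is bounded, the limit has the form $\nn f\,d\sigma$ with $f\in L^1(\sigma)$.

For $y\notin\pO$, the kernel $K$ is continuous in $x$ near $\pO$. Passing to the limit in \eqref{cut} gives
\begin{equation}\label{rep}
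\mathbf 1_\Omega v+TD_av=\Phi^*\cC f\qquad\text{off }\pO .
\end{equation}
By \eqref{cont}, $TD_av$ is continuous across $\pO$. By Theorem~\ref{T2}(b), the right side of \eqref{rep} has nontangential limits a.e.\ from both sides, and their difference is $f$. Hence $v^+$ exists a.e.\ and equals $f$, and \eqref{rep} is \eqref{CP}.

If $F\in H^1(\Omega,a)$, take $v=\Phi^*F$. Then $D_av=0$, and the injectivity of $\Phi^*$ turns \eqref{rep} into $\cC f=\mathbf 1_\Omega F$.

(b) Let $f\in L^p$. By Theorem~\ref{T2}, $\cC f$ belongs to $H^p(\Omega,a)$ and has trace $Pf$. By part (a), $\cC f=\cC Pf$ in $\Omega$. Taking traces gives $P^2=P$.

Every $F\in H^p(\Omega,a)$ has a trace $f\in L^p$, and $F=\cC f$ by part (a). Hence $f=Pf$. This proves the stated bijection. It also shows that $H^p(\Omega,a)=\cC(L^p)|_\Omega$, which depends on $a$ only through $a|_{\pO}$.

Finally, the Cauchy integral of a trace vanishes outside $\overline\Omega$ by part (a). Conversely, if $\cC f=0$ there, then $-\frac12f+Sf=0$, that is, $Pf=f$. \qed

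\section{Proof of Theorem~\ref{T4}}

(a) Sufficiency is Theorem~\ref{T2}. For necessity, take $f=\nn^{-1}g$ with $g\in L^2(\sigma)$ real, and set $\eta=0$. A soul has no terms of Grassmann degree $0$ or $1$. So $a(x,\eta)-a(y,\eta)$ and $\ell(y)$ both vanish at $\eta=0$, and $Q_y$ reduces to $E_{\rm top}$. Estimate \eqref{rem} uses only Ahlfors regularity. With \eqref{dec} it gives
\[
\Big|S_\ep f(y,0)-\frac1\omega\int_{|x-y|>\ep}\frac{x-y}{|x-y|^m}\,g(x)\,d\sigma(x)\Big|\le C\cM g(y).
\]
The truncated Riesz transforms are therefore uniformly bounded on $L^2(\sigma)$, and (F4) applies.

(b) Let $\Omega$ be a smooth bounded domain that agrees with $\{x_m<0\}$ near $0$. Let $a=A(x)\theta_1\theta_2e_m$, where $A\in C_c^\infty$ equals $tx_1$ near $0$. We show that $\|S\|_{L^p\to L^p}\ge c|t|$ already on real data, with $c>0$ independent of $A$.

Fix a nonzero smooth $g\ge0$ supported in the unit ball of $\R^{m-1}=\{x_m=0\}$. For small $r$, regard $g_r(x)=g(x/r)$ as a function on $\pO$. Let $y$ range over the unit ball $B'$ of $\R^{m-1}$ centred at $3e_2$; this uses $m\ge3$.

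Since $a(0,\cdot)=0$, we have $\ell(ry)\to0$ as $r\to0$. Also $\nn(0,\eta)=-e_m+t\eta_1\eta_2e_1$. Put $z=x-y$. Since $z_m=0$ and $(\eta_1\eta_2)^2=0$,
\[
Q_0(z,\,tz_1\eta_1\eta_2e_m)=E_{\rm top}(z+tz_1\eta_1\eta_2e_m)=\frac{z+tz_1\eta_1\eta_2e_m}{\omega|z|^m}.
\]
By \eqref{dec} and scaling, uniformly for $y\in B'$,
\[
\lim_{r\to0}Sg_r(ry,\eta)=\int_{\R^{m-1}}\frac{(z+tz_1\eta_1\eta_2e_m)(-e_m+t\eta_1\eta_2e_1)}{\omega|z|^m}\,g(x)\,dx .
\]
The coefficient of $\eta_1\eta_2$ in the numerator is $t(ze_1+z_1)=t\sum_{i=2}^{m-1}z_ie_ie_1$. So the coefficient of $\eta_1\eta_2e_2e_1$ in the limit is
\[
\frac t\omega\int\frac{x_2-y_2}{|x-y|^m}\,g(x)\,dx .
\]
Its absolute value is at least $c|t|$ on $B'$, because $x_2-y_2\le-1$ and $|x-y|\le5$. For small $r$ it follows that $\|Sg_r\|_p\ge c|t|r^{(m-1)/p}$, whereas $\|g_r\|_p=r^{(m-1)/p}\|g\|_p$. This proves the lower bound.

Now take $A_j(x)=jx_1\psi(2^jx)$, with $\psi\in C_c^\infty$ equal to $1$ near $0$. Then $\|A_j\|_{C^\alpha}=O(j2^{-j(1-\alpha)})$ and $\|A_j\|_{W^{1,q}}=O(j2^{-jm/q})$, while the norm of $S$ is at least $cj$. \qed

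\section{The earlier formulas as special cases}\label{smooth}

For $a=0$ we have $J=1$, $D_a=D$ and $\nn=-\nu$. For smooth $\Omega$, \eqref{CP} is then the Cauchy--Pompeiu formula of \cite{CDS}. Put $\beta=\exp(\sum_j\theta_{2j-1}\theta_{2j})-1$. Then
\[
(\beta u)D=\beta(uD)+u(D_\theta\beta),\qquad D(\beta v)=\beta Dv+(D_\theta\beta)v .
\]
The fermionic volume and surface elements of \cite{DS} are $\beta$ and $-D_\theta\beta$. So \eqref{stokes} for $(\beta u,v)$ and \eqref{CP} for $\beta v$ are Theorems 3 and 4 of \cite{DS}.

Now let $g$ be as in \eqref{GS}, and put $\Omega=\{g_0<0\}$. Choose a vector field $V\in C_c^\infty$ with $V\cdot\nabla g_0=1$ on a neighbourhood $U$ of $\pO$. Define smooth souls by
\[
a^{(0)}=0,\qquad\rho_k=g(x+a^{(k)},\theta)-g_0,\qquad a^{(k+1)}=a^{(k)}-\rho_kV .
\]
By Taylor's formula, $\rho_{k+1}$ equals $\rho_k\big(1-V\cdot(\nabla g)(x+a^{(k)},\theta)\big)$ plus a multiple of $\rho_k^2$. By induction, $\rho_k$ has Grassmann degree at least $2k+2$ on $U$. Thus $a=a^{(n)}$ satisfies $\Phi^*g=g_0$ on $U$. By Lemma~\ref{calc}(a) and \eqref{leib}, $J\Phi^*(Dg)=|\nabla g_0|\,\nn$ on $\pO$.

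Replace $H$ and $\delta$ by their mollifications, apply Lemma~\ref{calc}(c), and pass to the limit using the coarea formula. For smooth compactly supported $w,F_1,F_2$ this gives
\begin{align*}
\int_{\R^m}\!\int_BH(-g)\,w\,dx&=\int_\Omega\int_BJ\,\Phi^*w\,dx,\\
\int_{\R^m}\!\int_BF_1\,\delta(g)(Dg)\,F_2\,dx&=\int_{\pO}\int_B(\Phi^*F_1)\,\nn\,(\Phi^*F_2)\,d\sigma .
\end{align*}
So \eqref{stokes} contains \eqref{GS}. After regularizing $E$ as in Lemma~\ref{fund}, the same identities show that \eqref{CP} with $v=\Phi^*F_2$ is the Cauchy--Pompeiu formula of \cite{GS}, in our normalization, with the invertible map $\Phi^*$ applied in $(y,\eta)$.

\end{document}
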